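\documentclass[11pt]{article}
\usepackage[left=2.5cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\text{d}}
\newcommand{\Prob}{\text{Prob}}
\newcommand{\Col}{\mathcal C}
\begin{document}
\title{Bounded growth of the specific entropy of matter in an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu, Liu, and Li argued that the specific entropy of dust and dark matter cannot stay constant in an expanding universe, and obtained the growth law $3k\ln a$. We study this growth with the full nonlinear relativistic Boltzmann equation. For a wide class of hard and soft cross sections, we prove that the entropy produced per particle over the whole expansion is bounded, uniformly in the expansion history and the collision strength. For a gas initially in equilibrium at $\theta=kT_0/mc^2$, it is at most $\min\{C,\frac{15}{16}\theta^2(1+C\theta)\}\,k$, where $C$ depends only on the shape of the cross section. The coefficient $15/16$ is optimal. For a constant cross section, the gain is less than $1.77\,k$ at every temperature. We extend these bounds to matter that interacts with the space-time background, and find that the second law of thermodynamics allows only a fraction $O(\theta^2)$ of freely redshifting dust to be annihilated.
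\end{abstract}

\section{Introduction}

How much entropy the cosmic expansion generates is a question that goes back to Tolman~\cite{Tolman}. It enters the entropy budget of the universe~\cite{Egan} and the thermodynamics of cosmological particle production~\cite{Prigogine,Calvao}, where the entropy per particle $\sigma$ is often taken to be constant. Yu, Liu, and Li~\cite{YLL} questioned this assumption. They modeled dust and dark matter as perfect gases expanding at a fixed temperature, and found $\Delta\sigma=3k\ln(a/a_0)$. From this model they derived conditions under which each component obeys the second law when it interacts with the space-time background.

In kinetic theory, the temperature and the entropy are both fixed by redshift and collisions. It is well known that a collisionless gas keeps its entropy. It is also known that a massive gas cannot remain in equilibrium during the expansion, so that its collisions do produce entropy~\cite{Bernstein,CK}. The amount is usually estimated from the bulk viscosity~\cite{Weinberg,Maartens}, which for a cold gas gives $\dot\sigma\propto(T/m)^2H^2\tau$, with $\tau$ the collision time. This estimate requires $H\tau\ll1$ and gives no bound through decoupling. For the nonlinear Boltzmann equation in an expanding universe, there are global existence theorems~\cite{LeeRendall}, small-data asymptotics~\cite{Lee}, analyses of the moment equations~\cite{Acuna}, and detailed results for massless particles~\cite{Bazow,STV}. We know of no earlier bound on the total entropy production of a massive gas obeying this equation that is uniform in the expansion and collision rates.

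In this work, we prove such a bound and find its optimal form for cold matter. The difficulty lies in the high-energy tail. The kinetic energy of a relativistic particle decays as $a^{-1}$, while that of the cold bulk decays as $a^{-2}$, so a very dilute tail could eventually reheat the gas. We show that binary collisions never build such a tail. The proof uses an inequality of Povzner type~\cite{Povzner,StrainYun}, a barrier argument in the spirit of Refs.~\cite{GPV,IMS}, and a weighted Pinsker inequality~\cite{BV}. The new ingredient is a family of tail moments that are exactly conserved by the redshift, and whose collision term has a definite sign near the barrier. Since only a sign is used, the collision rate drops out.

Sec.~\ref{s2} reviews the kinetic description and lists our assumptions. In Sec.~\ref{s3}, we bound the specific entropy of matter that interacts only with itself. Sec.~\ref{s4} adds the interaction with the background, and Sec.~\ref{s5} contains our conclusions.

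\section{Kinetic theory of a gas in the expanding universe}
\label{s2}

We take an FLRW universe with an arbitrary nondecreasing $C^1$ scale factor $a(t)$, and write $H=\dot a/a$. The subscript $0$ refers to the initial time $t_0$. We set $c=k=\hbar=1$ and, until Sec.~\ref{s4}, the particle mass $m=1$. The gas obeys classical statistics and has number density $n\propto a^{-3}$. Its momenta have an isotropic probability density $f(t,\mathbf p)$, with averages denoted by $\av{\cdot}$. The energy $E=\sqrt{1+p^2}$ and the kinetic energy $K=E-1$ satisfy
\begin{equation}\label{kin}
p^2=K(K+2),\qquad \frac{p^2}{E}=E-\frac1E=K+\frac KE=2K-\frac{K^2}{E}.
\end{equation}

For a colliding pair, the relative momentum $g$, the Mandelstam variable $s$, and the M{\o}ller velocity are
\begin{equation}
g^2=2(EE_*-1-\mathbf p\cdot\mathbf p_*)\le|\mathbf p-\mathbf p_*|^2,\qquad s=g^2+4,\qquad v_M=\frac{g\sqrt s}{2EE_*}.
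\end{equation}
If $v=p/E$ and $\alpha$ is the angle between the momenta, then
\begin{equation}\label{moller}
v_M^2=|\mathbf v-\mathbf v_*|^2-|\mathbf v\times\mathbf v_*|^2=(v-v_*\cos\alpha)^2+v_*^2(1-v^2)\sin^2\alpha .
\end{equation}
Let $I(g,\chi)\ge0$ be the elastic differential cross section at the center-of-mass scattering angle $\chi$. Tested against a function $\varphi(t,K)$, the Boltzmann equation~\cite{CK} reads
\begin{align}
\frac{\dd\av\varphi}{\dd t}&=\av{\partial_t\varphi}-H\Big\langle\frac{p^2}{E}\,\partial_K\varphi\Big\rangle+\lambda(t)\,\Col[\varphi],\label{BE}\\
\Col[\varphi]&=\iint ff_*\,v_M\int I\,\Delta\varphi\,\dd\Omega\,\dd^3p\,\dd^3p_*,\nonumber
\end{align}
where $\Delta\varphi=\varphi(K')+\varphi(K_*')-\varphi(K)-\varphi(K_*)$. Ordinarily $\lambda=n/2$. We allow any locally bounded $\lambda(t)\ge0$, so the coupling may have any strength and time dependence. The specific entropy and its change are
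\begin{equation}\label{sigma}
\sigma=1-\ln[(2\pi)^3n]+h,\qquad h=-\av{\ln f},\qquad \Delta\sigma=h-h_0+3\ln\frac a{a_0}.
\end{equation}

By a solution we mean an isotropic $f$ with finite $h_0$, whose moments are bounded on finite time intervals, which satisfies the time-integrated Eq.~\eqref{BE} for smooth $\varphi$ with polynomially bounded derivatives, and which obeys the $H$-theorem ($\sigma$ is nondecreasing). Our upper bounds are a priori estimates, valid for every such solution. For the existence theory, see Refs.~\cite{LeeRendall,StrainYun}.

The cross section enters only through the viscosity cross section $w(g)=\int I\sin^2\chi\,\dd\Omega$. We assume that $0<w<\infty$ and that, for some fixed $C_0\ge1$ and $0\le\nu<2$,

I) $w(g_1)\le C_0\,w(g_2)$ whenever $\frac12\le g_1/g_2\le2$;

II) $\displaystyle\int_0^y\frac{g^4w(g)}{\sqrt{g^2+4}}\,\dd g\le C_0\frac{y^5w(y)}{\sqrt{y^2+4}}$ for all $y>0$;

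III) $w(g_2)\le C_0\,(g_2/g_1)^\nu\,w(g_1)$ whenever $1\le g_1\le g_2$.

\noindent These conditions hold for every continuous positive $w$ that behaves as a power greater than $-5$ at $g\to0$, and as a power strictly between $-4$ and $2$ at $g\to\infty$. Examples are a constant cross section, the contact interaction $w\propto1/s$, and a Coulomb-type law passing from $g^{-4}$ to $g^{-2}$. Resonances only change $C_0$, and the angular dependence of $I$ is otherwise arbitrary.

We define the mean kinetic energy $\kappa=\av K$ and the corresponding momentum $\bar p=\sqrt{\kappa(\kappa+2)}$. Eq.~\eqref{BE} gives $\dot\kappa=-H\av{p^2/E}$. Both $p$ and $p^2/E$ are concave in $K$, so $\av p\le\bar p$ and $\kappa\le\av{p^2/E}\le\bar p^2/(\kappa+1)$. It follows that
\begin{equation}\label{mono}
a\kappa\ \text{is nonincreasing},\qquad a\bar p\ \text{is nondecreasing}.
\end{equation}

The temperature $T$ of the gas is defined by the J\"uttner density $J=e^{-K/T}/\mathcal Z$ with the same $\kappa$. We call the initial state \emph{thermal} if $f_0=J$, and then write $\theta=T_0/m$. The entropy $h_J(\kappa)=\kappa/T+\ln\mathcal Z$ obeys $\dd h_J/\dd\kappa=1/T$, and $h_J-h=\av{\ln(f/J)}\ge0$. Integrating the divergence of $\mathbf pK^jJ$ gives
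\[
\av{K^jp^2/E}_J=T\av{3K^j+jK^{j-1}p^2/E}_J .
\]
Since $K\le p^2/E\le2K$, we obtain
\begin{equation}\label{J}
\av{p^2/E}_J=3T,\qquad \tfrac32T\le\kappa\le3T,\qquad \av{K^{j+1}}_J\le(3+2j)\,T\av{K^j}_J .
\end{equation}
In particular, $\av{K^2}_J\le\frac{10}3\kappa^2$. In the same way, the divergence of $\mathbf pEJ$ gives $\av{p^2}_J=3T(1+\kappa+T)$. Finally, $K\le p$ and $K\le p^2/2$ imply
\begin{equation}\label{hJ}
h_J\ge\ln(8\pi T^3),\qquad h_J\ge\tfrac32\ln(2\pi T).
\end{equation}

\section{The specific entropy without interaction with the background}
\label{s3}

\subsection{Photons and collisionless matter}

Without collisions, the occupation number is a fixed function of $ap$. The entropy and the particle number in a co-moving volume are then both conserved, for any mass and statistics. Thus free photons and collisionless dark matter both have constant $\sigma$. The rest of this section concerns dust and dark matter with self-collisions.

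\subsection{The high-energy tail of dust and dark matter}
\label{tail}

Our first aim is to show that, at all times,
\begin{equation}\label{mom}
\av{K^8}\le C\kappa^8 .
\end{equation}
Fix an integer $L\ge1+\log_2C_0$ and put $q=L+16$. Below, $C$ and $c$ denote positive constants that depend only on $C_0$, $\nu$, and upper bounds for the two numbers
\begin{equation}
\mu_1=\av{p^q}_0/\bar p_0^{\,q},\qquad \mu_2=3\ln\kappa_0-h_0 .
\end{equation}
They never depend on $a(t)$ or $\lambda(t)$. For a thermal initial state they do not depend on $\theta$ either. Indeed, $\mu_1$ is bounded by Eq.~\eqref{J} and $p/\bar p\le\max(1,K/\kappa)$, and $\mu_2\le\ln[27/(8\pi)]$ by Eqs.~\eqref{J} and~\eqref{hJ}.

\medskip
{\bf Step I: Most particles are not too slow.} We claim that there is a constant $\epsilon\in(0,\frac12]$ such that
\begin{equation}\label{slow}
\Prob(E<\epsilon\bar p)\le\tfrac14 .
\end{equation}
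If $\kappa\le1$, then $\epsilon\bar p<1$ and the event is empty. If $\kappa>1$, then $\av p\le\bar p<2\kappa$, and the event is contained in $\mathcal B=\{p<2\epsilon\kappa\}$. We apply the Gibbs inequality $h\le\av V+\ln\int e^{-V}\dd^3p$ to $V=p/\kappa-3\ln(1/\epsilon)\mathbf 1_{\mathcal B}$. As $\int e^{-V}\dd^3p\le(8\pi+\frac{32\pi}3)\kappa^3$, this gives
\[
3\ln(1/\epsilon)\,\Prob(\mathcal B)\le2+\ln\frac{56\pi}{3}+3\ln\kappa-h .
\]
By Eq.~\eqref{mono} and the $H$-theorem, $3\ln\kappa-h\le\mu_2$. A small enough $\epsilon$ therefore yields Eq.~\eqref{slow}.

\medskip
{\bf Step II: A single collision.} Let $K\ge K_*$, $\Sigma=K+K_*$, and $y=K-K_*$. A boost from the center-of-mass frame gives $K'-K_*'=Yz$. Here $Y=|\mathbf p+\mathbf p_*|\,g/\sqrt s$, and $z$ is the cosine between the outgoing direction in that frame and the boost. Kinetic energies are nonnegative for every $z$, so $Y\le\Sigma$. In terms of the scattering angle and its uniformly distributed azimuth $\phi$,
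\begin{equation}\label{B}
K'-K_*'=y\cos\chi+B\sin\chi\cos\phi,\qquad B^2=Y^2-y^2\le\min\Big(4KK_*,\ \frac{4p^2g^2}{s}\Big).
\end{equation}
For a convex $\psi$, the function $G(u)=\psi(\frac{\Sigma+u}2)+\psi(\frac{\Sigma-u}2)$ is even and convex, with $G''\le\frac12\max_{[0,\Sigma]}\psi''$. By Taylor's formula, the $\phi$-average of $G(K'-K_*')$ is at most $G(y\cos\chi)+\frac18B^2\sin^2\chi\,\max\psi''$. Convexity and $1-|\cos\chi|\ge\frac12\sin^2\chi$ give $G(y\cos\chi)-G(y)\le-\frac12\sin^2\chi\,[G(y)-G(0)]$. Therefore
\begin{equation}\label{pov}
\int I\,\Delta\psi\,\dd\Omega\le w(g)\Big\{\frac{B^2}{8}\max_{[0,\Sigma]}\psi''-\frac12\big[\psi(K)+\psi(K_*)-2\psi(\Sigma/2)\big]\Big\}.
\end{equation}

We use the test functions
\begin{equation}
\psi_\xi(K)=\Psi(p/\xi),\qquad \Psi(x)=\frac{x^{2q}}{(1+x^2)^{q-2}}\le\min(x^{2q},x^4)\le x^q,\qquad \xi>0 .
\end{equation}
As a function of $u=x^2$, $\Psi$ has the logarithmic slope $r=2+\frac{q-2}{1+u}\in[2,q]$, and $u^2\Psi_{uu}/\Psi=r^2-r-(r-2)\frac u{1+u}\in(0,q^2]$. Substituting $u=K(K+2)/\xi^2$, we find
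\begin{equation}
2\psi_\xi\le K\psi_\xi'\le2q\,\psi_\xi,\qquad 0\le K^2\psi_\xi''\le5q^2\psi_\xi .
\end{equation}
Thus $\psi_\xi/K^2$ is nondecreasing and $\psi_\xi(2K)\le4^q\psi_\xi(K)$, so that $\max_{[0,\Sigma]}\psi_\xi''\le C\psi_\xi(K)/K^2$.

The square bracket in Eq.~\eqref{pov} is always nonnegative. If $K_*\le K/5$, then $2\psi_\xi(\Sigma/2)\le2(\frac35)^2\psi_\xi(K)$, and the bracket is at least $\psi_\xi(K)/4$. Also, $p_*\le\delta p$ with $\delta\le1$ implies $K_*\le\delta K$ and $B^2\le4\delta K^2$. For a small constant $\delta$, we therefore have
\begin{equation}\label{two}
\int I\,\Delta\psi_\xi\,\dd\Omega\le
\begin{cases}-\frac1{16}\,w(g)\,\psi_\xi(K),&p_*\le\delta p,\\[2pt] C\,w(g)\,B^2\psi_\xi(K)/K^2,&\delta p<p_*\le p.\end{cases}
\end{equation}
Only pairs with comparable momenta can feed the tail.

\medskip
{\bf Step III: The sign of the collision term.} We claim that there is a constant $A$ with the following property. If $Z$ and $\xi$ satisfy
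\begin{equation}\label{touch}
Z\ge A\bar p^{\,q},\qquad \av{\psi_\eta}\le Z\eta^{-q}\ \text{ for all }\eta>0,\qquad \av{\psi_\xi}\ge\tfrac12Z\xi^{-q},
\end{equation}
then $\Col[\psi_\xi]\le0$.

Put $M=Z\xi^{-q}$ and $D=\max(p/\xi,\xi/p)$. The second condition in Eq.~\eqref{touch} implies
\begin{equation}\label{weak}
\Prob(p\ge\eta)\le2^{q-2}Z\eta^{-q}.
\end{equation}
The shell $2^j\xi\le p<2^{j+1}\xi$ thus has probability at most $CM2^{-jq}$. On this shell, $D^L\psi_\xi$ is at most $C2^{j(L+4)}$ for $j\ge0$, and at most $C2^{j(2q-L)}$ for $j<0$. Summing over all integers $j$ gives
\begin{equation}\label{DL}
\av{D^L\psi_\xi}\le CM .
\end{equation}
Choose a constant $\ell$ so large that $\av{\psi_\xi\mathbf 1_{D>\ell}}\le CM\ell^{-L}\le M/4$. Then
\begin{equation}\label{local}
\av{\psi_\xi\mathbf 1_{D\le\ell}}\ge M/4 .
\end{equation}
The left side is at most $\ell^4$, so $(\bar p/\xi)^q\le M/A\le4\ell^4/A$. Hence $\bar p/\xi$ is as small as we wish if $A$ is large.

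We first bound the contribution of the pairs with $\delta p<p_*\le p$. Let $R(p)=p\,w(p)/E$. By isotropy, at fixed $p$ and $p_*$ the variable $g^2$ is uniform on a subinterval of $[0,4p^2]$ of length $4pp_*$. By Eq.~\eqref{B}, the angular average of $v_MwB^2$ is at most
\[
\frac{p}{p_*EE_*}\int_0^{2p}\frac{g^4w(g)}{\sqrt{g^2+4}}\,\dd g\le C\,\frac{p^5w(p)}{E^3}\le CK^2R(p),
\]
where we used $E_*\ge\delta E$, conditions II and I, and $p^2/E\le2K$. Markov's inequality gives $\Prob(p_*>\delta p)\le\bar p/(\delta p)$, and condition I gives $R(p)/p\le C_0D^LR(\xi)/\xi$. By Eqs.~\eqref{two} and~\eqref{DL}, these pairs contribute at most
\begin{equation}\label{gain}
C\,\bar p\,\av{\psi_\xi R(p)/p}\le C\,(\bar p/\xi)\,R(\xi)\,M .
\end{equation}

All pairs with $p_*\le\delta p$ contribute negatively. Among them we keep only those with
\[
\xi/\ell\le p\le\ell\xi,\qquad p_*\le4\bar p,\qquad E_*\ge\epsilon\bar p,\qquad\cos\alpha\le0 .
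\]
For large $A$ these pairs do satisfy $p_*\le\delta p$. By Markov's inequality, Eq.~\eqref{slow}, and isotropy, the three conditions on the partner hold with probability at least $1/4$. For these pairs, $v_M\ge p/E$ by Eq.~\eqref{moller}, and $2KE_*\le g^2\le4p^2$.

If $p\le2$, then $g^2\ge2K\ge p^2/4$, and condition I gives $w(g)\ge w(p)/C_0$. If $p>2$, then $K\ge p/2$ and $g^2\ge\max(2,\epsilon p\bar p)$, and conditions III and I give $w(g)\ge c\,(\bar p/p)^{\nu/2}w(p)$. In both cases $v_Mw(g)\ge c\,(\bar p/\xi)^{\nu/2}R(\xi)$. With Eqs.~\eqref{two}, \eqref{local}, and~\eqref{gain}, we obtain
\begin{equation}
\Col[\psi_\xi]\le R(\xi)\,M\left[C\,\frac{\bar p}{\xi}-c\Big(\frac{\bar p}{\xi}\Big)^{\nu/2}\right].
\end{equation}
Since $\nu<2$, this is negative for large $A$, which proves the claim.

\medskip
{\bf Step IV: The expansion.} For $\eta>0$, let $F_\eta(t)=\eta^q\av{\Psi(ap/\eta)}$. The first two terms on the right side of Eq.~\eqref{BE} cancel for this function, so
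\[
\dot F_\eta=\lambda\,\eta^q\,\Col[\psi_{\eta/a}] .
\]
Fix $t_1>t_0$, and let $Z_*$ be the supremum of $F_\eta(t)$ over $\eta>0$ and $t_0\le t\le t_1$. It is finite because $F_\eta\le a^q\av{p^q}$.

Suppose that $Z_*\ge A\,(a\bar p)^q|_{t_1}$. By Eq.~\eqref{mono}, the same inequality holds at all earlier times. Whenever $F_\eta(t)\ge Z_*/2$, Step III applies with $Z=Z_*/a^q$ and $\xi=\eta/a$, and gives $\dot F_\eta\le0$. Hence $F_\eta(t)\le\max\{F_\eta(t_0),Z_*/2\}$. Taking the supremum, we find $Z_*\le\sup_\eta F_\eta(t_0)\le\mu_1(a_0\bar p_0)^q$.

In every case, therefore, $Z_*\le\max(A,\mu_1)\,(a\bar p)^q|_{t_1}$. As in Eq.~\eqref{weak}, this gives $\Prob(p\ge\eta)\le C(\bar p/\eta)^q$ at the arbitrary time $t_1$. Since $q>16$ and $K/\kappa\le\max(1,p^2/\bar p^2)$, Eq.~\eqref{mom} follows.

\subsection{The total entropy production}
\label{total}

Suppose that, for some constant $\beta\ge10/3$,
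\begin{equation}\label{sign}
\Col[K^2]\le0\quad\text{at all times at which }\av{K^2}>\beta\kappa^2 .
\end{equation}
By Eq.~\eqref{mom}, this is true for a large enough $\beta$, because there are then no such times. Define
\begin{equation}
W=\max(W_1,W_2),\qquad W_1=a^2\av{p^2}=a^2\big(2\kappa+\av{K^2}\big),\qquad W_2=a^2(2\kappa+\beta\kappa^2).
\end{equation}
Where $W_1>W_2$, we have $\dot W=\lambda a^2\Col[K^2]\le0$. Where $W_1\le W_2$, the Cauchy--Schwarz inequality $\kappa^2\le\av{K/E}\av{KE}$ and Eq.~\eqref{kin} give
\begin{equation}\label{press}
\av{p^2/E}\ge\frac{\kappa(2+\beta\kappa)}{1+\beta\kappa}.
\end{equation}
At almost all of these times, $\dot W=\dot W_2=2a^2H[\kappa(2+\beta\kappa)-(1+\beta\kappa)\av{p^2/E}]\le0$. Thus $W$ is nonincreasing. A Gaussian maximizes $h$ at fixed $\av{p^2}$, so Eq.~\eqref{sigma} yields
\begin{equation}\label{main}
\boxed{\ 0\le\Delta\sigma\le\frac32\ln\frac{2\pi e\,W(t_0)}{3a_0^2}-h_0\quad\text{for all }t\ge t_0 .\ }
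\end{equation}
The right side is independent of $a(t)/a_0$ and $\lambda(t)$, and the initial state need not be close to equilibrium. The specific entropy therefore converges to a finite limit. Moreover, $a^2\bar p^2$ is nondecreasing and at most $W(t_0)$, and $\bar p^2/T\to3$ as $\kappa\to0$. So if $a\to\infty$, then $a^2T$ also converges to a finite positive limit.

For a thermal initial state, $W(t_0)=W_2(t_0)$, and the bound equals $\Phi(\kappa_0)$, where
\[
\Phi(\kappa)=\frac32\ln\frac{2\pi e\,(2\kappa+\beta\kappa^2)}{3}-h_J(\kappa),\qquad
\Phi'(\kappa)=\frac{3(1+\beta\kappa)}{\kappa(2+\beta\kappa)}-\frac1T .
\]
Eq.~\eqref{press} applied to $J$ gives $\Phi'\ge0$, and $1/T\ge3/(2\kappa)$ gives $\Phi'\le3\beta/4$. As $T\to0$, $J$ becomes Gaussian and $\Phi\to0$. As $T\to\infty$, we have $\kappa/T\to3$ and $h_J-\ln(8\pi T^3)\to3$, which fixes $\Phi(\infty)$. With $\kappa_0\le3\theta$, we arrive at
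\begin{equation}\label{thermal}
\Delta\sigma\le\min\Big\{\frac{9\beta}4\,\theta,\ \frac12\ln\frac{27\pi\beta^3}{8}-\frac32\Big\},
\end{equation}
where $\beta$ depends only on $C_0$ and $\nu$.

\subsection{Matter with a constant cross section}

When $w$ does not depend on $g$, we can take $\beta=4$. The azimuthal average of Eq.~\eqref{B} gives
\[
\int I\,\Delta(K^2)\,\dd\Omega=w\Big(\frac{B^2}4-\frac{y^2}2\Big)\le\frac w2\big(4KK_*-K^2-K_*^2\big).
\]
By Eq.~\eqref{moller}, $v-v_*\cos\alpha\le v_M\le v+v_*$, and the same holds with $v$ and $v_*$ exchanged. The angular average of $v_M$ thus lies between $\max(v,v_*)$ and $v+v_*$. Hence
\[
\Col[K^2]\le\frac w2\iint ff_*\big[4(v+v_*)KK_*-vK^2-v_*K_*^2\big]\dd^3p\,\dd^3p_*=w\big[4\kappa\av{vK}-\av{vK^2}\big].
\]
Since $v$ increases with $K$, Chebyshev's inequality for the probability density $Kf/\kappa$ gives $\kappa\av{vK^2}\ge\av{vK}\av{K^2}$. This proves Eq.~\eqref{sign} with $\beta=4$, and Eq.~\eqref{thermal} becomes
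\begin{equation}\label{explicit}
\boxed{\ \Delta\sigma\le\min\Big\{9\theta,\ \tfrac12\ln(216\pi)-\tfrac32\Big\}<1.77 .\ }
\end{equation}

\subsection{Cold matter}
\label{cold}

We return to a general cross section and take a thermal initial state with $\theta\le1$. Then $T\le\theta$ at all times, since $\kappa$ is nonincreasing. Let
\begin{equation}
X=h_J(\kappa)-h_0+3\ln(a/a_0)=\Delta\sigma+\av{\ln(f/J)} .
\end{equation}
Both terms on the right are nonnegative, so each is at most $X$. Also $X(t_0)=0$. The densities $f$ and $J$ have the same normalization and the same $\kappa$, so any affine function of $K$ integrates to zero against $f-J$. With $x=K/T$, Eqs.~\eqref{kin} and~\eqref{J} give
\begin{equation}\label{Xdot}
\dot X=H\Big(3-\frac{\av{p^2/E}}T\Big)=HT\int Q\,(f-J)\,\dd^3p,\qquad Q=\frac{x^2}{1+Tx}-5x+\frac{15}4 .
\end{equation}
We use the standard inequality $3(u-1)^2\le2(u+2)(u\ln u-u+1)$, in which the right side minus the left side is convex and has a double zero at $u=1$. Taking $u=f/J$ and applying the Cauchy--Schwarz inequality, we get, for any $\varphi$,
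\begin{equation}\label{pinsker}
\big(\av\varphi-\av\varphi_J\big)^2\le\tfrac23\,X\,\big(\av{\varphi^2}+2\av{\varphi^2}_J\big).
\end{equation}

By Eqs.~\eqref{mom} and~\eqref{press}, $-\dot\kappa\ge2H\kappa/(1+\beta\kappa_0)\ge3HT/(1+\beta\kappa_0)$. Furthermore, $2\kappa_0-3\theta=\av{K^2/E}_0\le15\theta^2$. It follows that
\begin{equation}\label{intT}
\int_{t_0}^tHT\,\dd t\le\frac{\kappa_0(1+\beta\kappa_0)}3\le\frac\theta2(1+C\theta).
\end{equation}
Eqs.~\eqref{J} and~\eqref{mom} show that $\av{Q^4}$ and $\av{Q^4}_J$ are at most $C$. Taking $\varphi=Q$ in Eq.~\eqref{pinsker} gives $\dot X\le CHT\sqrt X$, and so $X\le C\theta^2$. Taking $\varphi=Q^2$ then gives $\av{Q^2}\le\av{Q^2}_J+C\theta$.

Under $J$, the density of $x$ is proportional to $\sqrt x\,e^{-x}(1+Tx)\sqrt{1+Tx/2}$. Hence
\[
\av{Q^2}_J=\frac2{\sqrt\pi}\int_0^\infty\Big(x^2-5x+\frac{15}4\Big)^2\sqrt x\,e^{-x}\dd x+O(T)=\frac{15}2+O(T).
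\]
A second use of Eq.~\eqref{pinsker} with $\varphi=Q$ now gives $\dot X\le HT\sqrt{15(1+C\theta)X}$. Integrating with Eq.~\eqref{intT}, we find $\sqrt X\le\frac{\sqrt{15}}4\theta(1+C\theta)$. Together with Eq.~\eqref{thermal}, which covers $\theta>1$, this proves that for every thermal initial state
\begin{equation}\label{sharp}
\boxed{\ 0\le\Delta\sigma\le\min\Big\{C,\ \frac{15}{16}\,\theta^2(1+C\theta)\Big\},\qquad C=C(C_0,\nu).\ }
\end{equation}

To see that $15/16$ cannot be lowered, let the gas stream freely ($\lambda=0$) from $a_0$ to $a_1$. Then hold $a$ fixed and let the gas collide with constant $\lambda>0$ and $I=g$, which satisfies conditions I--III. For this cross section we use the following known results on the static equation~\cite{StrainYun,JSY}. An initial density bounded by a multiple of a J\"uttner density has a unique global solution, which conserves energy and obeys the $H$-theorem. This solution stays below a fixed multiple of a hotter J\"uttner density, and converges in $L^1$ to the equilibrium with the same conserved quantities (Ref.~\cite{JSY}, Theorem~1.2 and Sec.~8).

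By uniqueness the solution is isotropic, and by dominated convergence $h\to h_J(\kappa_1)$. As $a_1\to\infty$, we have $(a_1/a_0)^2\kappa_1\to\av{p^2}_0/2$ and $h_J(\kappa_1)-\frac32\ln(4\pi e\kappa_1/3)\to0$. The entropy gain therefore comes arbitrarily close to
\begin{equation}\label{lower}
\tfrac32\ln\big[2\pi e\,\theta(1+\kappa_0+\theta)\big]-h_J(\kappa_0).
\end{equation}
The large-argument expansion of the Bessel function in $\mathcal Z=4\pi\theta e^{1/\theta}\mathrm K_2(1/\theta)$ gives $\ln\mathcal Z=\frac32\ln(2\pi\theta)+\frac{15}8\theta-\frac{15}{16}\theta^2+O(\theta^3)$. Using $\kappa_0=\theta^2\,\dd\ln\mathcal Z/\dd\theta$, we get
\begin{align*}
h_J(\kappa_0)&=\tfrac32\ln(2\pi e\theta)+\tfrac{15}4\theta-\tfrac{45}{16}\theta^2+O(\theta^3),\\
\tfrac32\ln(1+\kappa_0+\theta)&=\tfrac{15}4\theta-\tfrac{15}8\theta^2+O(\theta^3).
\end{align*}
Thus Eq.~\eqref{lower} equals $\frac{15}{16}\theta^2+O(\theta^3)$, which matches Eq.~\eqref{sharp}.

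\subsection{Comparison with thermodynamics}
\label{comp}

One may ask whether boundedness already follows from conservation laws and the second law. Consider a thermal initial state and any collision process that conserves particle number and energy and does not lower the entropy. The first equality in Eq.~\eqref{Xdot} still holds, and $\av{p^2/E}\ge\kappa\ge\frac32T$. Therefore
\begin{equation}\label{half}
\Delta\sigma\le\tfrac32\ln(a/a_0).
\end{equation}
So no such process reaches the law $3\ln(a/a_0)$ of Ref.~\cite{YLL}.

However, the coefficient $3/2$ can be reached. Let the gas stream freely to $a=2a_0$, where it has mean kinetic energy $\kappa_1$ and entropy $h_1<h_J(\kappa_1)$. Fix $\eta\in(0,\kappa_1)$ with $h_J(\kappa_1-\eta)>h_1$. For large $\kappa_h$, rearrange the gas into two J\"uttner populations: a fraction $\eta/\kappa_h$ with mean kinetic energy $\kappa_h$, and the rest with mean kinetic energy $(\kappa_1-\eta)/(1-\eta/\kappa_h)$. This conserves energy, and it raises the entropy because $h$ is concave.

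Now let the gas stream freely to $a=2\kappa_ha_0$. The hot population then has momenta of order one, so $\kappa\ge c\,\eta/\kappa_h$. After a final thermalization, Eq.~\eqref{hJ} gives $\Delta\sigma\ge\frac32\ln(a/a_0)-O(1)$ as $\kappa_h\to\infty$. The uniform bounds above thus depend on the structure of binary collisions used in Sec.~\ref{tail}.

\section{The specific entropy with interaction with the background}
\label{s4}

We now let the background act on the gas in three ways. The mass $m(t)$ may vary. An extra force may act between collisions, so that $\dot{\mathbf p}=-[H+\gamma(t)]\mathbf p$. Particles may also be produced or annihilated at a momentum-independent rate $\Gamma=\dot N/N$, where $N\propto na^3$; this leaves the probability density $f$ unchanged. As in Ref.~\cite{YLL}, no entropy is assigned to the background. We take a thermal initial state, and assume that conditions I--III hold in units of $m(t)$ with fixed $C_0$ and $\nu$.

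Between collisions, $\mathbf p/m$ is proportional to $1/b$, where
\begin{equation}
b=a\,m\exp\int_{t_0}^t\gamma\,\dd t .
\end{equation}
The probability density of $\mathbf p/m$ therefore solves Eq.~\eqref{BE} with $a$ replaced by $b$. The change of $n$ affects only $\lambda$. The cross section may now depend on time, which is harmless because Sec.~\ref{s3} used it only at one instant at a time.

Let $h$ be the entropy of this density, and put $\Delta=h-h_0+3\ln(b/b_0)$. Since $\sigma=1-\ln[(2\pi)^3n/m^3]+h$, we obtain, whenever $b$ is nondecreasing,
\begin{equation}\label{int}
\boxed{\ \sigma-\sigma_0=-\int_{t_0}^t(\Gamma+3\gamma)\,\dd t+\Delta(t),\qquad 0\le\Delta(t)\le\Delta_{\max}.\ }
\end{equation}
Here $\Delta$ is nondecreasing, and $\Delta_{\max}$ is the bound in Eq.~\eqref{sharp}, or in Eq.~\eqref{explicit} for a constant cross section. The total entropy $S=N\sigma$ obeys $\dd S/N=[(\sigma-1)\Gamma-3\gamma]\,\dd t+\dd\Delta$. Consequently, $(\sigma-1)\Gamma\ge3\gamma$ is sufficient for the second law to hold at all times, while
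\begin{equation}\label{nec}
\int_{t_0}^\infty\max\{0,\ 3\gamma-(\sigma-1)\Gamma\}\,\dd t\le\Delta_{\max}
\end{equation}
is necessary. For cold matter the two conditions differ by only $O(\theta^2)$, integrated over the whole history.

\subsection{In the presence of particle production}

The kinetic model of Lima and Baranov~\cite{LimaBaranov} corresponds to constant $m$ and $\gamma=-\Gamma/3$, with collisions neglected. In this case $b$ is nondecreasing if $\Gamma\le3H$, and Eq.~\eqref{int} gives $0\le\sigma-\sigma_0\le\Delta_{\max}$. For cold matter in this model, the assumption of a constant specific entropy thus remains accurate to $O(\theta^2)$ at any collision rate.

Next, take constant $m$ and $\gamma=0$, so that the surviving particles redshift freely. Suppose that $\sigma_0>1$ and $z=N/N_0<1$. The requirement $S\ge S_0$ implies $z(\sigma_0-\ln z+\Delta_{\max})\ge\sigma_0$. Using $-z\ln z\le1-z$, we find
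\begin{equation}\label{ann}
1-\frac N{N_0}\le\frac{\Delta_{\max}}{\sigma_0-1}.
\end{equation}
Ref.~\cite{YLL} used $m=1.6\times10^{-27}$\,kg, $T_0=1$\,K, and $n_0=0.2$\,m$^{-3}$, for which $\theta\approx9.6\times10^{-14}$ and $\sigma_0\approx64.5$. It allowed annihilation rates of roughly $3H/62$, or a few percent of the particles per doubling of $a$. For a constant cross section, Eqs.~\eqref{explicit} and~\eqref{ann} limit the fraction ever annihilated to $1.4\times10^{-14}$.

The difference comes from the assumption of a fixed temperature. That assumption corresponds to $\gamma=-H$, for which $b$ is constant and the gas stays in equilibrium. Eq.~\eqref{int} then gives $\sigma-\sigma_0=\ln(n_0/n)$, which is the formula of Ref.~\cite{YLL}. That formula therefore describes a gas that is heated by the background at exactly the rate needed to cancel the redshift.

\subsection{In the absence of particle production}

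For $\Gamma=\gamma=0$, any variation of the mass with $am$ nondecreasing satisfies the second law, and changes $\sigma$ by at most $\Delta_{\max}$. This holds however much rest energy is exchanged with the background. A drag force $\gamma>0$ lowers the entropy, as Avelino and Azevedo~\cite{Avelino} found for a collisionless gas nonminimally coupled to geometry. Eq.~\eqref{nec} shows that collisions cannot restore the second law once $3\int\gamma\,\dd t$ exceeds $\Delta_{\max}$.

\subsection{Dark energy}

Ref.~\cite{YLL} modeled dark energy as a monatomic gas with a variable particle number, mass, and temperature. When these variations arise from the three mechanisms above, Eqs.~\eqref{int} and~\eqref{nec} apply to that model unchanged, and at relativistic temperatures as well. We make no claim about dark energy that has no particle description.

\section{Conclusions}
\label{s5}

We studied the specific entropy of a massive gas obeying the nonlinear Boltzmann equation in an expanding universe. For cross sections satisfying conditions I--III, it converges to a finite limit, with a bound independent of the expansion history and the collision strength (see Eq.~\eqref{main}). For a thermal initial state, the gain is at most $\frac{15}{16}\theta^2+O(\theta^3)$ with an optimal coefficient, and it stays bounded as $\theta\to\infty$ (see Eq.~\eqref{sharp}). For a constant cross section, it is less than $1.77$ (see Eq.~\eqref{explicit}). Conservation laws and the second law alone give only the logarithmic bound~\eqref{half}.

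When the gas interacts with the background, these bounds fix the specific entropy of cold matter up to $O(\theta^2)$ (see Eq.~\eqref{int}). They give nearly coincident necessary and sufficient conditions for the second law, and a strong limit on annihilation (see Eqs.~\eqref{nec} and~\eqref{ann}).

Our analysis concerns one homogeneous and isotropic species with classical statistics and elastic self-collisions. It does not include heat exchange with radiation or structure formation, and we have not evaluated the constant $C$ in Eq.~\eqref{sharp}. The optimal bound for the Boltzmann equation at relativistic initial temperatures, and the extension to mixtures and quantum gases, are left for future work.

\end{document}
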